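# Closed String Tachyons and Bubbles of Nothing on Arbitrary Twisted Circles

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Alwis and Flournoy conjectured that a compactification which decays semi-classically into a bubble of nothing becomes tachyonic when it is made small. For type II strings on a circle with an arbitrary rotational twist we prove that four properties are equivalent: broken supersymmetry, a tachyon at small radius, a Myers-Perry bounce or a cyclic quotient of one, and smooth vacuum initial data of negative energy. Tachyons and bounces correspond one to one, winding sector by winding sector. The previously known instantons belong to winding number one and miss two thirds of the space of twists. The remaining backgrounds decay through bubbles that carry locally supersymmetric orbifold singularities. The key step is a sum rule over winding sectors. It also shows that every nonsupersymmetric type II orbifold $\mathbb C^4/\mathbb Z_N$ has a tachyon, which proves a conjecture of Narayan in a stronger form.

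## 1 Introduction and the theorem

A brane and an antibrane annihilate by tunnelling when they are far apart and by tachyon condensation when they are close. De Alwis and Flournoy [1] proposed that closed string backgrounds behave in the same way, with Witten's bubble of nothing [2] as the tunnelling process. Their conjecture has two parts. The first is that a semi-classical instability at large radius is accompanied by a tachyon at small radius. The second is that the two instabilities have the same endpoint. Their main example was a circle twisted by a rotation in one plane, whose bounce is the Euclidean Kerr solution [3]. Further evidence for the second part was given in [4, 5].

A general twist rotates four planes. The string spectrum of such backgrounds was studied in [6], and Myers-Perry instantons with several rotation parameters in [3, 7, 8, 9]. We will see that these instantons exist for only $2/3$ of all twists in three planes and $1/3$ of all twists in four. The missing region contains arbitrarily weak twists, and singly wound strings are never tachyonic there. It is therefore a natural place to look for a failure of the conjecture.

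A similar question is open for orbifolds. Type II strings on $\mathbb C^3/\mathbb Z_N$ always have a twisted tachyon or modulus [10]. On the basis of a computer search, Narayan [11] conjectured the same for nonsupersymmetric $\mathbb C^4/\mathbb Z_N$.

To state our result, let $X_\theta$ be ten-dimensional Minkowski space with the identification

$$(y,\phi_i)\sim(y+2\pi R,\ \phi_i+2\pi\theta_i),\qquad i=1,\dots,4, \tag{1}$$

where the $\phi_i$ are angles in four orthogonal planes. Spinors are identified by the continuous lift of this motion. Call $m\in\mathbb Z^4$ *even* or *odd* according to the parity of $\sum m_i$. The twist $\theta\in\mathbb R^4$ is then defined modulo even vectors, and $\theta=(1,0,0,0)$ is the Scherk-Schwarz circle. A Killing spinor exists exactly when

$$\epsilon\cdot\theta\in2\mathbb Z\quad\text{for some }\epsilon\in\{\pm1\}^4. \tag{2}$$

**Theorem.** *For every $\theta$ the following are equivalent.*

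- *(a) $X_\theta$ has no Killing spinor.*
- *(b) Type IIA or IIB string theory on $X_\theta$ has a tachyon for all sufficiently small $R$.*
- *(c) For every $R$ there is a bubble of nothing bounce with the asymptotics and spin structure of $X_\theta$ which is a $\mathbb Z_w$ quotient, $w\ge1$, of a Euclidean Myers-Perry metric.*
- *(d) For every $R$ there are smooth time-symmetric vacuum initial data with the asymptotics and spin structure of $X_\theta$ and with negative energy.*

*The bounce of order $w$ exists if and only if winding sector $w$ becomes tachyonic. It is then unique in its family, has finite action and has a negative mode. For the smallest such $w$, every singularity of the Lorentzian bubble is a locally supersymmetric orbifold. When (d) holds, the energy is unbounded below.*

This establishes the first part of the conjecture of [1], and its converse, for all type II twisted circles. We do not prove the second part.

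Several ingredients come from earlier work. Acharya [12] used quotients of Witten's bubble to destabilize compact flat three-manifolds, and the one case he left open was treated in [13]. Horowitz, Orgera and Polchinski [14] found in a family of AdS orbifolds that the bubble can fail to exist even when the spin structure permits it. Our off-shell metrics are a rotating version of the data of Brill and Horowitz [15, 5]. Bernoulli functions were applied to quotient singularities by Morrison and Stevens [16]. The implication (d)$\Rightarrow$(a) is the known positive energy theorem [17].

In section 2.1 we construct the bounces and find when they exist. In section 2.2 we show that the same condition governs the tachyons, and that it is met whenever supersymmetry is broken. Section 2.3 treats the singularities and the negative energy data. A smoothing lemma is proved in the appendix.

## 2 Proof of the theorem

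Everything will be expressed through the function

$$\delta(\theta)=1-\min_{m\ \rm odd}|\theta-m|,\qquad \delta_w=\delta(w\theta), \tag{3}$$

where $|q|=\sum_i|q_i|$. Distinct odd vectors are at distance at least 2, so the minimizing $m$ is unique when $\delta>0$.

### 2.1 Large radius

#### 2.1.1 A Family of Bubbles

We work with Riemannian metrics having $k$ noncompact directions: $k=9$ for a bounce and $k=8$ for initial data. Introduce spheroidal coordinates on $\mathbb R^k$,

$$x_i=\sqrt{r^2-\alpha_i^2}\;\nu_ie^{i\phi_i},\qquad x_0=rz,\qquad \sum_i\nu_i^2+z^2=1,$$

with $z\in\mathbb R^{k-8}$, and put

$$P=r^{k-2}\prod_i\Big(1-\frac{\alpha_i^2}{r^2}\Big),\qquad F=1+\sum_i\frac{\alpha_i^2\nu_i^2}{r^2-\alpha_i^2},\qquad \omega=dy+\sum_i\alpha_i\nu_i^2d\phi_i .$$

In the flat metric $ds_0^2=dy^2+dx^2$ the forms $\omega/\sqrt F$ and $\sqrt F\,dr$ are orthonormal, and the volume density is $rPF$. For any function $\mu(r)$ define

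$$ds^2=ds_0^2+(f-1)\frac{\omega^2}{F}+\Big(\frac1f-1\Big)F\,dr^2,\qquad f=1-\frac{\mu(r)}{P}. \tag{4}$$

This is positive definite wherever $f>0$. For constant $\mu$ it is the Euclidean Myers-Perry metric, which is Ricci flat [18]. In general its scalar curvature is

$$\mathcal R=\frac{(r\mu)''}{rPF}. \tag{5}$$

To derive (5), make the complex change of coordinates

$$dy\to dy+i(1-f^{-1})\,dr,\qquad d\phi_i\to d\phi_i+i(1-f^{-1})\frac{\alpha_i\,dr}{r^2-\alpha_i^2}.$$

The metric becomes $ds_0^2+h$, with $h=-(\mu/PF)\,\ell^2$ and $\ell=\omega+iF\,dr$. The dual vector

$$\ell^\sharp=\partial_y+\sum_i\frac{\alpha_i}{r^2-\alpha_i^2}\,\partial_{\phi_i}+i\partial_r$$

is null. Its integral curves are affinely parametrized straight lines, since $x_i\propto r-\alpha_i$ and $\bar x_i\propto r+\alpha_i$ along them. For such a Kerr-Schild metric $\mathcal R=\partial_a\partial_bh^{ab}$ exactly [19]. Each divergence acts as $i(rPF)^{-1}\partial_r(rPF\,\cdot\,)$, which gives (5). In particular

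$$\mu=\mu_0+Q/r$$

is scalar flat.

We now close off the geometry. Choose $w\geq1$ and $m\in\mathbb Z^4$, and set

$$L=wR,\qquad q=w\theta-m .$$

For $s>0$ let $r_H=sL$, and define $\alpha_i\in(-r_H,r_H)$ by $\alpha_i/(r_H^2-\alpha_i^2)=q_i/L$. With

$$\rho_i=\sqrt{\tfrac14+s^2q_i^2},\qquad \sigma=\frac{k-6}{2}+\sum_i\rho_i ,$$

one finds $r_H^2/(r_H^2-\alpha_i^2)=\frac12+\rho_i$, and therefore

$$P_H\equiv P(r_H)=\frac{(sL)^{k-2}}{\prod_i(\frac12+\rho_i)},\qquad r_HP'(r_H)=2\sigma P_H .$$

Imposing $f(r_H)=0$ and $f'(r_H)=2/L$ fixes

$$Q=2r_HP_H\,(s-\sigma),\qquad \mu_0=P_H\,\big[1-2(s-\sigma)\big]. \tag{6}$$

If $Q\ge0$, then $P$ increases and $\mu$ does not, so $f>0$ for $r>r_H$. By continuity this also holds for small negative $Q$.

Near $r_H$ use $u=\sqrt{r-r_H}$ and $\tilde\phi_i=\phi_i-q_iy/L$. The metric is then $2LF\,(du^2+u^2dy^2/L^2)$ plus terms that are smooth in $u^2$, $u\,du$, $u^2dy$ and the sphere coordinates. It is therefore a smooth complete metric on $\mathbb R^2\times S^{k-1}$, provided the flow of

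$$v_0=L\,\partial_y+\sum_iq_i\,\partial_{\phi_i}$$

is given period $2\pi$.

The identification (1) is $\gamma=e^{2\pi\xi}$ with $\xi=R\,\partial_y+\sum\theta_i\partial_{\phi_i}$. Since

$$w\,\xi=v_0+\sum_i m_i\,\partial_{\phi_i}, \tag{7}$$

$\gamma$ generates a $\mathbb Z_w$ of isometries, acting freely for $r>r_H$. The quotient has the asymptotics of $X_\theta$. Each of $v_0$ and the $\partial_{\phi_i}$ rotates a plane about a fixed locus of codimension two, so its $2\pi$ flow acts on spinors as $-1$. Thus $\gamma^w$ acts as $(-1)^{1+\sum m_i}$, and **the spin structure of $X_\theta$ extends over the quotient exactly when $m$ is odd**. We assume this from now on.

At large Euclidean distance $\bar r$ from the origin of $\mathbb R^k$,

$$ds^2-ds_0^2=\mu_0\,\bar r^{\,2-k}(d\bar r^2-dy^2)+O(\bar r^{\,1-k}).$$

The ADM flux of the quotient is $2\pi RV_{k-1}\mu_0$, where $V_{k-1}$ is the volume of the unit sphere. Divided by $16\pi G$, this is the energy when $k=8$. When $k=9$ it is the background-subtracted boundary term, which is the whole Euclidean action because $\mathcal R=0$. Hence

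$$E=\frac{V_7R}{8G}\,\mu_0\quad(k=8),\qquad I=\frac{V_8R}{8G}\,\mu_0\quad(k=9). \tag{8}$$

#### 2.1.2 The Bounce

The Myers-Perry members of the family are those with $Q=0$, that is, with

$$1=\frac\sigma s=\frac{k-6}{2s}+\sum_i\sqrt{q_i^2+\frac1{4s^2}} . \tag{9}$$

The right side decreases strictly from $\infty$ to $|q|$. A solution therefore exists if and only if $|q|<1$, and it is unique. Since $m$ is odd, we conclude:

**Proposition 1.** *The bounce of order $w$ exists if and only if $\delta_w>0$, and it is then unique.*

In this case $1-|q|=\delta_w$. The inequalities $s|q_i|\le\rho_i\le s|q_i|+\frac12$ give, for all $s$,

$$\delta_ws-\frac{k-2}{2}\ \le\ s-\sigma\ \le\ \delta_ws-\frac{k-6}2 . \tag{10}$$

For $k=9$ the bounce thus has

$$\frac{3}{2\delta_w}\le s\le\frac7{2\delta_w},\qquad I=\frac{4\pi^4}{105\,G}\,\frac{w^7R^8s^7}{\prod_i(\frac12+\rho_i)} . \tag{11}$$

The action is finite, and it diverges at least as fast as $\delta_w^{-3}$ when $\delta_w\to0$.

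The reflection $z\to-z$ commutes with $\gamma$. The slice $z=0$ therefore supplies time-symmetric vacuum data, and their energy vanishes because they approach flat space as $\bar r^{-7}$. The continuation $z\to iz$ is real. It describes an expanding hole with wall

$$\sum_i\frac{x_i\bar x_i}{r_H^2-\alpha_i^2}-\frac{t^2}{r_H^2}=1 .$$

To find a negative mode we vary $s$ at fixed asymptotics. Let $A=k-6+\sum_i(2\rho_i)^{-1}>0$. Then $s\,dP_H/ds=AP_H$ and $s\,d\sigma/ds=\sigma-A/2$, so (6) gives

$$s\frac{d\mu_0}{ds}=-2(A+1)P_H\,(s-\sigma),\qquad s^2\frac{d^2\mu_0}{ds^2}\Big|_{s=\sigma}=-A(A+1)P_H<0 . \tag{12}$$

The action has negative second variation along a curve of scalar flat metrics. This is a negative mode in the sense of [20], and is not the conformal factor direction. We have not shown that it is the only one.

Because $\mu_0$ is stationary in $s$ at the bounce, (6) also gives $\partial\ln I/\partial|q_i|=2s|\alpha_i|/r_H$. The action thus grows with each $|q_i|$. For one plane with $w=1$ and $\theta_1=BR\in(0,1]$ we have $\delta_1=BR$. By (10), at fixed $B$,

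$$\frac{d\ln I}{d\ln R}=k-1-2\delta_1s\,\frac{|\alpha_1|}{r_H}>1 .$$

This proves the monotonicity that was observed numerically in [1].

The instantons of [3, 7, 8, 9] are the case $w=1$. For twists in $n$ planes, the region $\delta_1>0$ is a cross-polytope of volume $2^n/n!$ in a torus of volume 2. It fills the fractions $1,\,1,\,\frac23,\,\frac13$ for $n=1,2,3,4$.

### 2.2 Small radius

#### 2.2.1 The Winding Tachyons

In winding sector $w$ the worldsheet fields of plane $i$ are twisted by $w\theta_i$. Bosonize the fermions. A chiral NS operator then carries momenta $p=w\theta-m$ with $m\in\mathbb Z^4$. Including the bosonic twist fields, its weight obeys

$$h\ \ge\ \frac12\sum_i\Big[p_i^2+\{p_i\}\big(1-\{p_i\}\big)\Big]\ \ge\ \frac{|p|}2 ,$$

where braces denote the fractional part. Equality holds for the ground state when all $|p_i|\le1$.

Ramond sectors contain no tachyons, and an NS-NS tachyon needs $h<\frac12$ on both sides. This excludes fermionic oscillators along $t$ and $y$, so the GSO projection requires $m$ to be odd. The mass is

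$$M^2=p_y^2+\frac{w^2R^2}{\alpha'^2}+\frac2{\alpha'}(h_L+h_R-1).$$

There is therefore no tachyon in sector $w$ if $\delta_w\le0$. If $\delta_w>0$, the left-right symmetric ground state has zero angular momentum. It is invariant under the twist and level matched at $p_y=0$, and

$$M_w^2=\frac{w^2R^2}{\alpha'^2}-\frac{2\delta_w}{\alpha'} . \tag{13}$$

This agrees with the spectra in [6]. Dropping the winding term gives the twisted sectors of the orbifold $\mathbb C^4/\mathbb Z_N$, as in [11].

Sector $w$ thus becomes tachyonic exactly when $\delta_w>0$, which is the condition of Proposition 1. This proves (b)$\Leftrightarrow$(c) sector by sector. The relation is also quantitative. The tachyon appears below $R_c=\sqrt{2\alpha'\delta_w}/w$, and (11) becomes

$$\frac{3\alpha'R}{wR_c^2}\ \le\ r_H\ \le\ \frac{7\alpha'R}{wR_c^2}.$$

The bubble becomes infinitely large just as the tachyonic range of radii closes.

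#### 2.2.2 A Sum Rule

**Proposition 2.** *There is a $w\geq1$ with $\delta_w>0$ if and only if (2) fails.*

One direction is immediate. If $\epsilon\cdot\theta$ is even and $m$ is odd, then $\epsilon\cdot(w\theta-m)$ is an odd integer, so $|w\theta-m|\ge1$.

For the other direction let $b(x)=\{x\}^2-\{x\}+\frac16$, and define

$$S(\theta)=2\sum_i b(\theta_i)-\frac12\sum_{\epsilon\in\{\pm1\}^4}b\Big(\frac{\epsilon\cdot\theta}2\Big),\qquad \tau(\theta)=\min_i\,{\rm dist}(\theta_i,\mathbb Z).$$

Up to a factor, $S$ is the Green-Schwarz zero-point energy summed over the two chiralities.

**Lemma 1.** *If $\delta\ge0$ then $S=2\delta$. If $\delta\le0$ then $S=-\min(-\delta,2\tau)$. If $\delta=0$ then (2) holds.*

*Proof.* The functions $S$, $\delta$, $\tau$ and condition (2) are invariant under even translations, permutations and sign changes. Taking the representative closest to the origin, we may assume

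$$\theta_1\ge\theta_2\ge\theta_3\ge\theta_4\ge0,\qquad\theta_1+\theta_2\le1 .$$

A nearest odd vector is $(1,0,0,0)$. Indeed, if $\theta_1\geq\frac12$ it is obtained by rounding. Otherwise rounding gives $0$, and changing the parity of coordinate $i$ costs $1-2\theta_i$, which is least for $i=1$. Hence

$$\delta=\theta_1-\theta_2-\theta_3-\theta_4,\qquad\tau=\theta_4,$$

and the last claim follows.

All arguments of $b$ now lie in $[-1,1]$, where $b(x)=x^2-|x|+\frac16$. The constant and quadratic terms cancel in $S$, leaving

$$S=-2\sum_i\theta_i+\frac12\sum_{\epsilon_1=+1}|\epsilon\cdot\theta| .$$

The eight numbers $\epsilon\cdot\theta$ with $\epsilon_1=+1$ add up to $8\theta_1$. Only two of them, $\delta$ and $\delta+2\tau$, can be negative. So

$$S=2\delta+\max(0,-\delta)+\max(0,-\delta-2\tau),$$

which is the claim. ∎

We next need positive weights for which every nontrivial twist averages to zero.

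**Lemma 2.** *Let $c_w=\prod_{p\,|\gcd(w,N)}(1-1/p)$, the product running over primes. If $Nx\in\mathbb Z$, then*

$$\sum_{w=1}^Nc_w\,b(wx)=\begin{cases}C_N\equiv\dfrac N6\displaystyle\prod_{p|N}(1-p^{-2}), & x\in\mathbb Z,\\[2mm] 0,& x\notin\mathbb Z.\end{cases}$$

*Proof.* From $b(x)=\sum_{n\ne0}e^{2\pi inx}/(2\pi^2n^2)$, the mean of $b$ over the subgroup of order $d$ of $\mathbb R/\mathbb Z$ is $1/(6d^2)$. Expand $c_w=\sum_e\lambda_e/e$, where $e$ runs over the squarefree common divisors of $w$ and $N$ and $\lambda_e=\pm1$ is the Möbius function. If $x$ has order $d$, then $ex$ has order $d/\gcd(d,e)$. The sum is therefore

$$\sum_{e|N}\frac{\lambda_e}{e}\cdot\frac Ne\cdot\frac{\gcd(d,e)^2}{6d^2}=\frac{N}{6d^2}\prod_{p|N}\Big(1-\frac{\gcd(d,p)^2}{p^2}\Big).$$

Any prime dividing $d$ makes this vanish. ∎

*Proof of Proposition 2.* Suppose first that $N\theta$ is an even vector for some $N\ge1$. Let $N_v$ be the number of integer $\theta_i$, and $N_f$ the number of sign vectors satisfying (2). Applying Lemma 2 to each term of $S$ gives the sum rule

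$$\boxed{\ \sum_{w=1}^Nc_w\,S(w\theta)=C_N\Big(2N_v-\frac12N_f\Big)\ } \tag{14}$$

Assume that (2) fails, so that $N_f=0$, and that $\delta_w\le0$ for all $w$. By Lemma 1 every term on the left is nonpositive, while the right side is nonnegative. Hence $N_v=0$ and $S(\theta)=0$. But $N_v=0$ means $\tau(\theta)>0$, so Lemma 1 forces $\delta(\theta)=0$. Then (2) holds, a contradiction.

For general $\theta$, let $H$ be the closure of $\{w\theta:w\ge1\}$ in the torus of twists. It is a closed subgroup, so its points of finite order are dense in it. Failure of (2) is an open condition, so $H$ contains a point $\theta'$ of finite order for which (2) fails. Some multiple of $\theta'$ has $\delta>0$. The open set $\{\delta>0\}$ thus meets $H$, and so it contains some $w\theta$. ∎

This proves (a)$\Leftrightarrow$(b).

As a check of (14), take $\theta=(\frac16,\frac12,\frac12,\frac12)$, for which $N=6$ and $N_v=N_f=0$. The values of $S$ for $w=1,\dots,6$ are $-\frac13,\frac43,-1,\frac43,-\frac13,0$. The weights are $1,\frac12,\frac23,\frac12,1,\frac13$, and the weighted sum vanishes. The tachyons are in sectors 2 and 4.

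#### 2.2.3 Noncompact Orbifolds

For the orbifold generated by a twist $\theta$ of finite order, (13) reads $\alpha'M_w^2=-2\delta_w$. Proposition 2 then gives:

**Corollary.** *A type II orbifold $\mathbb C^4/\mathbb Z_N$, isolated or not, is free of tachyons if and only if it is supersymmetric.*

This implies the conjecture of [11], and shows that its alternative of a modulus is never needed.

### 2.3 The decay

#### 2.3.1 Singularities on the Bubble

Let $w$ be the smallest winding number with $\delta_w>0$, and $m$ the corresponding odd vector. By (7), $\gamma^j$ rotates the plane normal to the horizon and the four $\phi_i$ planes through the angles $2\pi(j/w,\ jm/w)$. The same five angles specify its action on spinors.

We claim that none of these twists is tachyonic. Suppose that for some $0<j<w$ there are $n\in\mathbb Z$ and $m'\in\mathbb Z^4$, with $n+\sum m_i'$ odd, such that

$$\Big|\frac jw-n\Big|+\Big|\frac{jm}w-m'\Big|<1 .$$

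Then $n$ is 0 or 1. The substitution $(j,n,m')\to(w-j,\,1-n,\,m-m')$ preserves both conditions, so we may take $n=0$ and $m'$ odd. It follows that

$$|j\theta-m'|\le\Big|\frac{jm}{w}-m'\Big|+\frac jw\,|w\theta-m|<\Big(1-\frac jw\Big)+\frac jw=1 .$$

So $\delta_j>0$, contradicting the minimality of $w$.

Now consider a horizon point at which some $\nu_i\ne0$. An element $\gamma^j$ fixing it has $jm_i/w\in\mathbb Z$. This angle contributes only a sign on spinors, which can be absorbed by shifting another angle by an integer. The local geometry is therefore a cyclic orbifold of at most four planes, and it has no tachyon. By the Corollary it is supersymmetric.

On the Lorentzian section $\sum\nu_i^2\geq1$, so this covers every singular point of the expanding bubble. On the Euclidean section it omits only the two poles $z=\pm1$. The argument applies to these too if some $\theta_i$ is an integer, because $m_i/w$ is then an integer.

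As an example take three equal twists, $\theta=(a,a,a,0)$ with $0<a<\frac23$. Supersymmetry is broken but $\delta_1<0$, so there is no unquotiented Myers-Perry bounce, however small $a$ is. The first tachyon has

$$w=\Big\lfloor \frac2{3a}\Big\rfloor+1,\qquad m=(1,1,1,0).$$

The matching bounce is singular along a two-sphere, with transverse space the supersymmetric orbifold $\mathbb C^4/\mathbb Z_w$ of weights $(1,1,1,1)$. The background decays into a bubble that carries an expanding loop of this singularity.

#### 2.3.2 Negative Energy

By initial data we mean a complete spin manifold with $\mathcal R=0$ and one end. The end is identified with that of a spatial slice of $X_\theta$, including the spin structure. The metric approaches the flat one as $\bar r^{-\eta}$ with $\eta>3$, and its derivatives decay correspondingly.

Witten's argument gives $E\ge0$ for any complete spin manifold with integrable $\mathcal R\ge0$ whose end approaches, at a rate $\eta>(k-2)/2$, a model with volume growth $\bar r^k$, $k\ge3$, and a parallel spinor. This general form is Theorem 1.1 together with Lemma 2.4 in the second paper of [17]. It proves (d)$\Rightarrow$(a).

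Conversely, assume (a). Take $w$ and $m$ as in section 2.3.1, and use the family (4) with $k=8$. By (6) and (10), for large $s$ we have $Q>0$ and

$$\mu_0\le P_H\,(7-2\delta_ws),\qquad P_H\ge \frac{(sL)^6}{(1+s)^4}.$$

Thus $E\to-\infty$ as $s\to\infty$. For $w=1$ these data are smooth and we are done. For $w>1$ we remove the singularities in three steps.

First, add to $r\mu$ a function $\beta(r)$ with $\beta(r_H)=\beta'(r_H)=0$. Choose $\beta''$ small, nonnegative, compactly supported and positive at $r_H$. The horizon conditions are unchanged, $\mu$ is still nonincreasing, and $E$ changes arbitrarily little. By (5), $\mathcal R\ge0$ everywhere and $\mathcal R>0$ near the horizon.

Second, apply Lemma 3 of the appendix. It gives a smooth spin manifold with $\mathcal R\ge0$, and changes nothing outside a small neighbourhood of the horizon.

Third, solve $-\frac{32}7\nabla^2U+\mathcal RU=0$ with $U\to1$. Since $\mathcal R$ is nonnegative and compactly supported, the Hardy inequality on the end gives a unique solution of finite Dirichlet energy. The maximum principle gives $0<U\le1$. By uniqueness $U$ is invariant under $\xi$ and the $\partial_{\phi_i}$. It is therefore independent of $y$ on the end, and $U=1+O(\bar r^{-6})$. The metric $U^{4/7}ds^2$ is smooth and scalar flat, and its energy is

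$$E-\frac1{16\pi G}\int\mathcal R\,U\ \le\ E .$$

This proves (a)$\Rightarrow$(d), with energy unbounded below, and completes the proof of the theorem.

#### 2.3.3 Eleven Dimensions

A twisted circle in M-theory also rotates at most four planes. The gravitational arguments apply with $k=10$ for the bounce and $k=9$ for the data, and Proposition 2 is unchanged. Hence (a), (c) and (d) are equivalent in eleven dimensions as well. The proof that the singularities are supersymmetric carries over when at most three planes are twisted.

## 3 Conclusions

On a type II twisted circle, the tachyon and the bubble of nothing are controlled by a single inequality: $|w\theta-m|<1$ for an odd vector $m$. On the string side the parity of $m$ is the GSO projection, and the inequality makes the worldsheet ground state energy negative. On the gravity side the parity allows the spin structure to extend, and the inequality is the condition for a regular horizon. The sum rule (14) shows that the inequality has a solution whenever supersymmetry is broken. In particular, unbroken supersymmetry is necessary as well as sufficient for a positive energy theorem on these backgrounds.

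Some questions remain. We have not followed the tachyon to its endpoint, nor counted the negative modes. For $w>1$ the bounce relies on string theory to make sense of its orbifold singularities, although the negative energy data do not. The heterotic theories need a separate analysis of level matching.

It is essential that the twist group is cyclic. The twists $\frac23(a,\,a',\,a+a',\,a-a')$ with $a,a'\in\mathbb Z_3$ form a group $\mathbb Z_3\times\mathbb Z_3$. Each element satisfies (2), so the orbifold has no tachyon. A common $\epsilon$ would need both $\epsilon_3=\epsilon_4$ and $\epsilon_3=-\epsilon_4$, so supersymmetry is broken. The same mechanism is used in [21] to cancel the one-loop vacuum energy. M-theory on a two-torus twisted by this group has none of the bounces found here, and its stability is an open question.

## Appendix

**Lemma 3.** *The orbifold obtained in the first step of section 2.3.2 can be modified, in an arbitrarily small neighbourhood of the horizon, into a smooth spin manifold with $\mathcal R\ge0$. The spin structure at infinity and the torus symmetry are preserved.*

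The proof is the usual toric resolution with two changes. Weights of either sign are allowed, so that the result is spin. The metric is supplied by a Gromov-Lawson neck.

*Setup.* The torus generated by $\xi$ and $v_i=\partial_{\phi_i}$ acts isometrically, with lattice $\Lambda=\mathbb Z\xi\oplus\bigoplus_i\mathbb Zv_i$. Call $v\in\Lambda$ odd if its $2\pi$ flow acts as $-1$ on spinors. Then $\xi$ is even, while $v_1,\dots,v_4$ and $v_0=w\xi-\sum m_iv_i$ are odd. These five vectors are primitive. For $v_0$ this holds because a common factor $e>1$ of $w$ and $m$ would give $\delta_{w/e}>0$.

Each $v_a$ vanishes on a locus $Y_a$ of codimension two. Where the loci with $a\in J$ meet, in a suborbifold $Y_J$, the transverse space is $\mathbb C^{J}/G_J$ with

$$G_J=\big(\Lambda\cap{\rm span}_{\mathbb R}\{v_a\}_{a\in J}\big)\big/\,{\rm span}_{\mathbb Z}\{v_a\}_{a\in J}.$$

The space is smooth when all $G_J$ are trivial. We give an operation that preserves this description, with all labels $v_a$ primitive and odd.

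*Choice of a circle.* Suppose some group is nontrivial. Represent a nonzero element as $v=\sum_{a\in J}\kappa_av_a$ with $0<\kappa_a<1$, where $J$ is its support. Since the $v_a$ are primitive, $|J|\ge2$.

If $v$ is even, subtract one of the $v_a$ with $a\in J$. Then divide by the largest possible integer, which is necessarily odd. The result is a primitive odd vector

$$v=\sum_{a\in J}\kappa_av_a,\qquad0<|\kappa_a|<1 .$$

The vectors $v_1,\dots,v_4$ are part of a basis of $\Lambda$, so $J$ contains $v_0$ or a label added at an earlier stage. Hence $Y_J$ is compact, has codimension at least four, and lies where $\mathcal R>0$.

*The neck.* We use the Gromov-Lawson construction in the form of Theorem 2.1 of Hoelzel [22]. Let $Y$ be a closed submanifold of codimension at least three in a region with $\mathcal R>0$. For all small $\varepsilon$, the metric can be changed in an arbitrarily thin tube around $Y$, keeping $\mathcal R>0$, so that the complement of $Y$ ends in a cylinder. The cross-section is the normal sphere bundle of radius $\varepsilon$ with its connection metric.

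The construction uses only the distance to $Y$, the normal exponential map and the normal connection. It therefore commutes with local isometries, and can be carried out in orbifold charts without breaking the torus symmetry. We apply it to $Y_J$.

*The cap.* The fibre of the sphere bundle is $\Sigma=S^{2|J|-1}/G_J$. The circle generated by $v$ acts on it locally freely, because no $\kappa_a$ vanishes. Let

$$C=(\Sigma\times\mathbb R^2)/U(1),$$

where $U(1)$ acts by $v$ on the unit sphere $\Sigma$ and by rotations on the flat plane.

By O'Neill's formula, $C$ has nonnegative sectional curvature. The horizontal space contains the directions in $\Sigma$ orthogonal to $v$. These span at least two dimensions and have sectional curvature 1, so $\mathcal R_C\ge2$. Away from the centre of the plane the metric of $C$ is

$$dl^2+ds_\Sigma^2-\frac{(v^\flat)^2}{l^2+\langle v,v\rangle},$$

with $l$ the radius in $\mathbb R^2$. The last term decays with all its derivatives. We may cut it off at large $l$, keeping $\mathcal R_C>0$ and the symmetry.

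The normal connection of $Y_J$ commutes with the rotations $v_a$, $a\in J$, so its holonomy lies in the torus they generate. This torus acts isometrically on $C$. Form the associated bundle over $Y_J$ with fibre $C$ scaled by $\varepsilon$. Its scalar curvature is $\varepsilon^{-2}\mathcal R_C+O(1)$, which is positive for small $\varepsilon$. Its end is the cylinder found above, so we can glue the two together.

The effect is to replace $Y_J$ by a new compact locus of codimension two on which $v$ vanishes. The spin structure extends over this locus because $v$ is odd.

*Termination.* Consider the maximal families $K$ of labels whose loci have a common point. Those that do not contain $J$ are unchanged. Each $K\supseteq J$ is replaced by the families $K_a=(K\setminus\{a\})\cup\{v\}$ with $a\in J$. Comparing determinants,

$$|G_{K_a}|=|\kappa_a|\,|G_K|<|G_K| .$$

Each step thus replaces at least one entry in a finite list of positive integers by finitely many smaller ones. Such a process terminates. When it does, every $G_K$ is trivial and the space is smooth. ∎

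## References

1. S. P. de Alwis and A. T. Flournoy, *Closed string tachyons and semi-classical instabilities*, hep-th/0201185.
2. E. Witten, Nucl. Phys. B195 (1982) 481.
3. F. Dowker, J. P. Gauntlett, G. W. Gibbons and G. T. Horowitz, hep-th/9507143 and hep-th/9512154.
4. A. Adams, X. Liu, J. McGreevy, A. Saltman and E. Silverstein, hep-th/0502021.
5. G. T. Horowitz, hep-th/0506166.
6. J. G. Russo and A. A. Tseytlin, hep-th/0110107.
7. O. Aharony, M. Fabinger, G. T. Horowitz and E. Silverstein, hep-th/0204158.
8. D. Brecher and P. M. Saffin, hep-th/0302206.
9. S. Lee and S. Nam, hep-th/0607004.
10. D. R. Morrison, K. Narayan and M. R. Plesser, hep-th/0406039.
11. K. Narayan, arXiv:0912.3374.
12. B. S. Acharya, arXiv:1906.06886.
13. I. García Etxebarria, M. Montero, K. Sousa and I. Valenzuela, arXiv:2005.06494.
14. G. T. Horowitz, J. Orgera and J. Polchinski, arXiv:0709.4262.
15. D. Brill and G. T. Horowitz, Phys. Lett. B262 (1991) 437.
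16. D. R. Morrison and G. Stevens, Proc. Amer. Math. Soc. 90 (1984) 15.
17. X. Dai, math/0308249 and arXiv:2612.25842.
18. R. C. Myers and M. J. Perry, Ann. Phys. 172 (1986) 304.
19. M. Gürses and F. Gürsey, J. Math. Phys. 16 (1975) 2385.
20. G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B138 (1978) 141.
21. V. Larotonda, M. Montero and M. Tartaglia, arXiv:2602.07113.
22. M. Gromov and H. B. Lawson, Ann. Math. 111 (1980) 423; S. Hoelzel, arXiv:1303.6531.
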